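\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\proj}{pr}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\InvCSP}{InvCSP}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\rk}{rk}
\newcommand{\rel}[1]{\mathsf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}

\begin{document}

\title{The inverse CSP has no dichotomy unless ETH fails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse Constraint Satisfaction Problem asks whether a relation, given by the list of its tuples, is the solution set of an instance over a fixed constraint language. For finite languages on two elements it is either in P or coNP-complete \cite{KS,LR}. We show that this does not extend to larger domains, assuming the Exponential Time Hypothesis (ETH). For every $k\ge 2$ some finite language makes the complement of the problem complete for polynomial time with $O(\log^k N)$ nondeterministic bits. One more language gives a problem that is neither quasi-polynomial nor coNP-hard. For languages containing all unary relations we prove that the dichotomy does hold, on every finite domain.
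\end{abstract}

\section{Introduction}

Fix a finite set $A$ and a finite set $\Gamma$ of relations on $A$, called a \emph{constraint language}. An instance $\Theta$ of $\CSP(\Gamma)$ has variables $z_1,\dots,z_n$ and constraints of the form $\delta(z_{i_1},\dots,z_{i_r})$, where $\delta\in\Gamma$ and variables may repeat. The tuples that satisfy all the constraints form a relation $\Sol(\Theta)\subseteq A^n$. We call a relation \emph{definable} if it equals $\Sol(\Theta)$ for some such $\Theta$. No auxiliary variables are allowed. The \emph{inverse Constraint Satisfaction Problem} $\InvCSP(\Gamma)$ is the following problem:
\begin{itemize}
\item the input is a nonempty relation $\rho\subseteq A^n$, written as a table with $|\rho|$ rows and $n$ columns;
\item the question is whether $\rho$ is definable.
\end{itemize}
The size of the input is $N=n\cdot|\rho|$.

This is a form of the structure identification problem of Dechter and Pearl \cite{DP}. Kavvadias and Sideri \cite{KS} classified the Boolean languages that contain both constants: the problem is in P for Horn, dual Horn, bijunctive and affine languages, and coNP-complete for the others. Lagerkvist and Roy \cite{LR} extended the dichotomy to all finite Boolean languages. On larger domains they proved a general tractability result and settled inverse $k$-colouring, which had been asked about by Chen \cite{Chen}. The dichotomy for $\CSP(\Gamma)$ is known on every finite domain \cite{Bulatov,Zhuk}, but whether $\InvCSP(\Gamma)$ has one remained open.

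We answer this question in the negative. Let $\beta_k$ be the class of problems decidable in polynomial time with $O(\log^k N)$ nondeterministic bits \cite{KF,DT}.

\begin{thm}\label{MainThm}
On a set of $24$ elements there are finite constraint languages $\Gamma_2,\Gamma_3,\dots$ and $\Gamma_*$, each containing equality and all one-element unary relations, with the following properties.
\begin{enumerate}
\item For every $k\ge 2$ the complement of $\InvCSP(\Gamma_k)$ is $\beta_k$-complete. The problem is solvable in time $2^{O(\log^k N)}$ and, if ETH holds, not in time $2^{o(\log^k N)}$.
\item $\InvCSP(\Gamma_*)$ is solvable in time $2^{N^{o(1)}}$ and, if ETH holds, not in quasi-polynomial time.
\end{enumerate}
\end{thm}

Thus a dichotomy between P and coNP-complete would imply that $\beta_2=\mathrm{P}$ or $\beta_2=\mathrm{NP}$. Under ETH none of these problems is in P or coNP-hard, and no two of them are polynomial-time equivalent. The second part also rules out a dichotomy between quasi-polynomial and coNP-complete, of the kind that Feder and Hell proved for full CSPs \cite{FH}. We do not know whether ETH can be weakened to $\mathrm{P}\neq\mathrm{NP}$, and we have not tried to minimize the domain.

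A language is \emph{conservative} if it contains all unary relations. On two elements this amounts to containing both constants, so the next theorem extends the result of \cite{KS} to every finite domain. Its new part is the hardness.

\begin{thm}\label{ConservativeThm}
Let $\Gamma$ be a finite conservative language. If $\Gamma$ has a weak near-unanimity polymorphism, then $\InvCSP(\Gamma)$ is in P. Otherwise it is coNP-complete.
\end{thm}

The method behind Theorem~\ref{MainThm} comes from Zhuk's algorithm for infinite languages \cite{ZhukInfinite}. Lemma~4.1 of that paper finds a Boolean cube of dimension $n-O(1)$ in a projection of every $n$-ary essential relation with an idempotent weak near-unanimity polymorphism. The arity of such a relation is therefore logarithmic in the size of its table, and a search that is exponential in the arity takes polynomial time. The tuples that matter are found there by extending prefixes of rows by one coordinate. We use the prefix search unchanged, and we turn the cube into a tool for building languages. Certain elements of our domain carry a spare bit, so a row with $d$ such entries forces about $2^d$ rows into a definable table. This leaves room for only logarithmically many columns of one sort, and the language controls how many independent choices can be built from them. A related effect, that shattering a set requires an exponential table, places the VC dimension problem in $\beta_2$ \cite{PY}.

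Section~\ref{Definitions} fixes the terminology and quotes two known theorems. Section~\ref{Algorithm} describes the languages and an algorithm for them, which is justified in Section~\ref{Correctness}. Section~\ref{Hardness} contains the lower bounds and completes the proofs of both theorems.

\section{Definitions}\label{Definitions}

Logarithms are binary, reductions are polynomial-time many-one reductions, and the conjunction of bits is written as a product.

\textbf{Tables.}
The tuples of $\rho$ are its \emph{rows}. We identify the $i$-th \emph{column} with the variable $z_i$. The projection of $\rho$ onto a set $I$ of columns is denoted by $\proj_I(\rho)$.

\textbf{Canonical instance.}
Let $\Theta_\rho$ consist of all constraints over $\Gamma$ on $z_1,\dots,z_n$ that are satisfied by every row of $\rho$. Since $\Gamma$ is finite, $\Theta_\rho$ can be computed in polynomial time. We have $\rho\subseteq\Sol(\Theta_\rho)$, and every instance defining $\rho$ is a part of $\Theta_\rho$. Hence $\rho$ is definable if and only if $\rho=\Sol(\Theta_\rho)$. In particular, $\InvCSP(\Gamma)$ is in coNP.

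\textbf{Polymorphisms.}
An operation on $A$ is a \emph{polymorphism} of $\Gamma$ if every relation of $\Gamma$ is closed under applying it coordinatewise. An operation $f$ of arity at least three is a \emph{weak near-unanimity operation (WNU)} if the value of $f(x,\dots,x,y,x,\dots,x)$ does not depend on the position of $y$. For example, every semilattice has the WNU $x\wedge y\wedge z$.

\begin{thm}[\cite{Bulatov,Zhuk}]\label{CSPThm}
If a finite language $\Gamma$ has a WNU polymorphism, then $\CSP(\Gamma)$ is in P.
\end{thm}

\begin{thm}[\cite{BJ,MM}]\label{ProjectionThm}
Let $\Gamma$ contain all one-element unary relations and have no WNU polymorphism. Then there are a set $B\subseteq A$ and an equivalence relation on $B$ with two classes, both preserved by all polymorphisms of $\Gamma$, such that every polymorphism acts on the two classes as a projection.
\end{thm}

\textbf{Running time.}
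Quasi-polynomial time means $2^{(\log N)^{O(1)}}$. From ETH \cite{IP} we need only that 3-SAT with $n$ variables cannot be solved in time $2^{o(n)}$.

\section{Algorithm}\label{Algorithm}

Our languages have two modes, which we call easy and hard, and no constraint can mix them. The design rests on three points.
\begin{enumerate}
\item Easy solutions can be found in polynomial time.
\item Hard solutions can encode satisfying inputs of circuits, but a definable table with a hard row is exponentially large. So the only difficult case is to check that a table of easy rows admits no hard solution.
\item The easy rows limit the number of inputs of the encoded circuit.
\end{enumerate}
We first define the languages, then describe the prefix search, and then list the steps of the algorithm.

\subsection{The languages}\label{Languages}

\textbf{Domain.}
The set $A$ is the disjoint union of six \emph{sorts}:
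\begin{itemize}
\item $W$ and $Y$ are copies of $\{0,1\}$;
\item $X$ and $C$ are copies of $\{0,1\}^2$, with elements $x=(x^0,x^1)$ and $c=(c^0,c^1)$;
\item $P$ is a copy of $\{0,1\}^3$, with elements $p=(p^0,p^1,p^*)$;
\item $H$ is a copy of $\{0,1\}^2$, with elements $h=(\bar h,h^*)$.
\end{itemize}
Thus $|A|=24$. The bits $p^*$ and $h^*$ are \emph{spare}, and $\bar h$ is the \emph{value} of $h$. Elements of $H$ are \emph{hard}, and elements of $E=A\setminus H$ are \emph{easy}. A tuple is easy (hard) if all its entries are.

\textbf{Common relations.}
Each of our languages contains equality, all one-element unary relations, and the relation $\rel{mode}=E^2\cup H^2$. Every other relation is the union of an \emph{easy part} and a \emph{hard part}. In the easy part, each argument ranges over the sort named by its letter. In the hard part, all arguments range over $H$ and only their values are restricted. The following relations, with $s\in\{0,1\}$, belong to all the languages.
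\begin{center}
\begin{tabular}{lll}
relation & easy part & hard part\\ \hline
$\rel{in}_s(w,x,y,p)$ & $x=(yp^0,yp^1)$, \ $w\le x^s$ & $(\bar y=1\wedge\bar x=s)\Rightarrow \bar w=1$\\
$\rel{horn}(w_1,\dots,w_4)$ & $w_1w_2w_3\le w_4$ & $\bar w_1\bar w_2\bar w_3\le\bar w_4$\\
$\rel{nand}(w_1,w_2)$ & $w_1w_2=0$ & $\bar w_1\bar w_2=0$\\
$\rel{few}(w_1,\dots,w_7)$ & $w_1\cdots w_7=0$ & no condition
\end{tabular}
\end{center}

\textbf{Rules.}
The remaining relations are called \emph{rules}. The first argument of a rule is its \emph{conclusion}, and the others are its \emph{premises}. The hard part of every rule says: if all premises of sort $C$ or $Y$ have value $1$, then the conclusion has value $1$. The language $\Gamma_k$ has one rule, with the easy part
$$\rel{meet}_k(y,p_1,\dots,p_{k-1})\colon\quad y=p_1^0\cdots p_{k-1}^0 .$$
The language $\Gamma_*$ has four rules, with the easy parts
\begin{align*}
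\rel r_1(c,p)&\colon\ c=(p^0,p^1), &
\rel r_2(c',c,p)&\colon\ c^1=p^1,\ c'=(c^0p^0,c^1),\\
\rel r_3(y,p)&\colon\ y=p^0, &
\rel r_4(y',y,c)&\colon\ c^0=y,\ y'=yc^1 .
\end{align*}
In the easy part of any rule the premises determine the conclusion. Every such part contains the tuple with all bits $0$ and the tuple with all bits $1$.

\textbf{Active variables.}
Consider an instance in which no variable occupies positions of two different sorts. Its \emph{active} variables form the least set that contains the conclusion of a rule constraint whenever it contains all premises of sort $C$ or $Y$ of that constraint. In a hard solution every active variable has value $1$.

\subsection{Comparing a table with a solution set}\label{Prefix}

Suppose that $\varnothing\ne\rho\subseteq\Sol(\Theta)$. The following procedure decides whether $\rho=\Sol(\Theta)$. It examines the same tuples as the essential representation procedure in \cite[Section~3.1]{ZhukInfinite}. Similar searches are standard in enumeration \cite{CH} and for inverse problems \cite{DP,KS,LR}.
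\begin{enumerate}
\item For $i=1,\dots,n$ list the tuples $(a_1,\dots,a_i)\notin\proj_{1,\dots,i}(\rho)$ such that $(a_1,\dots,a_{i-1})$ is a prefix of a row.
\item For each of them check whether $\Theta$ has a solution with $z_1=a_1,\dots,z_i=a_i$.
\item Report that $\rho=\Sol(\Theta)$ if and only if no such solution exists.
\end{enumerate}
A solution lies outside $\rho$ exactly when it begins with a listed tuple, namely with its shortest prefix that is not a prefix of a row. There are at most $N|A|$ listed tuples. By Theorem~\ref{CSPThm}, the procedure takes polynomial time for any finite language with an idempotent WNU polymorphism.

\subsection{Main part}\label{MainPart}

Let $\Gamma$ be $\Gamma_k$ or $\Gamma_*$. Only the last step of the algorithm is nondeterministic. The algorithm answers ``No'' on some branch if and only if $\rho$ is not definable. Since $\Gamma$ contains equality, the first step does not affect definability.

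\begin{step}\label{DuplicateStep}
Keep one column from every group of equal columns, and continue to call the table $\rho$. Put $L:=\log|\rho|+12$.
\end{step}

Lemma~\ref{CubeLem} justifies the next step.

\begin{step}\label{CubeStep}
If some row has more than $L$ entries from $P\cup H$, answer ``No''.
\end{step}

Put two columns into the same \emph{block} if they are hard in exactly the same rows. Let $\rho_1,\dots,\rho_b$ be the projections of $\rho$ onto the blocks. By Lemma~\ref{BlockLem}, after the next step it suffices to treat them separately.

\begin{step}\label{BlockStep}
If $|\rho|\ne|\rho_1|\cdots|\rho_b|$, answer ``No''.
\end{step}

If $\rho_j$ has a hard row, then it has at most $L$ columns. So there are only $24^L=O(|\rho|^5)$ tuples to try.

\begin{step}\label{BruteStep}
For every $\rho_j$ with a hard row, compute $\Sol(\Theta_{\rho_j})$ by exhaustive search. If it differs from $\rho_j$, answer ``No''.
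\end{step}

At most one of the projections has only easy rows. If there is none, we answer ``Yes''. Otherwise we denote it by $\sigma$. The instance $\Theta_\sigma$ has a $\rel{mode}$ constraint on every pair of columns, so each of its solutions is easy or hard. By Lemma~\ref{SemilatticeLem}, the easy solutions can be handled by the procedure of Section~\ref{Prefix}.

\begin{step}\label{EasyStep}
If $\Theta_\sigma$ has an easy solution outside $\sigma$, answer ``No''. Otherwise, if $\sigma$ has a constant column, answer ``Yes''.
\end{step}

The second answer is correct because a constant column is fixed to an easy element by a unary constraint. It remains to decide whether $\Theta_\sigma$ has a hard solution.

We say that a column of $\sigma$ is of sort $S$ if all its entries lie in $S$. A position of sort $S$ in a constraint of $\Theta_\sigma$ can hold only a column of sort $S$, so the active columns are well defined. We call a column $x$ \emph{relevant} if $\Theta_\sigma$ has a constraint $\rel{in}_s(w,x,y,p)$ with $y$ active. The last step is correct by Lemma~\ref{HornLem}.

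\begin{step}\label{GuessStep}
Guess a value for every relevant column, and give the value $0$ to the other columns of sort $X$. The hard parts of the constraints now form a Horn formula. Answer ``No'' if it is satisfiable, and ``Yes'' otherwise.
\end{step}

Every branch takes polynomial time. By Lemmas~\ref{CountK} and~\ref{CountStar}, the number of guessed bits is $O(\log^kN)$ for $\Gamma_k$ and $2^{O(\sqrt{\log N}\log\log N)}=N^{o(1)}$ for $\Gamma_*$. This gives the upper bounds of Theorem~\ref{MainThm}.

\section{Correctness of the Algorithm}\label{Correctness}

\subsection{The size of a definable relation}

\begin{lem}\label{CubeLem}
Let $\rho$ be definable and have pairwise distinct columns. Then every row has at most $\log|\rho|+12$ entries from $P\cup H$.
\end{lem}

\begin{proof}
Take a row $\alpha$, and let $I$ be the set of non-constant columns in which $\alpha$ has an entry from $P\cup H$. Change the spare bits of $\alpha$ in any subset of $I$. We claim that the result still satisfies $\Theta_\rho$. Equality constraints have the form $z_i=z_i$, because the columns are distinct. One-element unary constraints apply only to constant columns. All other relations ignore spare bits.

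Hence $\rho=\Sol(\Theta_\rho)$ contains a cube of $2^{|I|}$ rows, and $|I|\le\log|\rho|$. The constant columns are distinct, so at most $|P\cup H|=12$ of them have entries in $P\cup H$.
\end{proof}

\begin{lem}\label{BlockLem}
The relation $\rho$ is definable if and only if $|\rho|=|\rho_1|\cdots|\rho_b|$ and every $\rho_j$ is definable.
\end{lem}

\begin{proof}
Every tuple of every relation in $\Gamma$ is easy or hard. So the columns of any constraint of $\Theta_\rho$ lie in one block, and $\Theta_\rho$ is the disjoint union of the instances $\Theta_{\rho_j}$. Therefore
$$\rho\ \subseteq\ \rho_1\times\dots\times\rho_b\ \subseteq\ \Sol(\Theta_{\rho_1})\times\dots\times\Sol(\Theta_{\rho_b})\ =\ \Sol(\Theta_\rho),$$
and $\rho$ is definable exactly when both inclusions are equalities.
\end{proof}

\subsection{Easy and hard solutions}

\begin{lem}\label{SemilatticeLem}
The restrictions of the relations of $\Gamma$ to $E$ are preserved by a semilattice operation on $E$.
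\end{lem}

\begin{proof}
Order the five easy sorts linearly. Inside one sort use bitwise conjunction, and from two elements of different sorts return the one in the lower sort. This is a semilattice operation. It preserves equality, $E^2$, and one-element sets. In every other restricted relation each coordinate stays in one sort, and the relation is given by Horn conditions on the bits. Hence it is closed under bitwise conjunction.
\end{proof}

In the remaining lemmas $\sigma$ is the relation that reaches Step~\ref{GuessStep}. Its columns are pairwise distinct and non-constant, and at most $L$ of them are of sort $P$.

\begin{lem}\label{HornLem}
The instance $\Theta_\sigma$ has a hard solution if and only if Step~\ref{GuessStep} answers ``No'' for some guess.
\end{lem}

\begin{proof}
There are no one-element unary constraints, and the equality constraints are trivial. Once the values of the columns of sort $X$ are fixed, every hard part is a Horn clause or no condition. So a satisfying assignment of the formula in Step~\ref{GuessStep} gives a hard solution.

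Conversely, take a hard solution. Change to $0$ the values of the inactive columns of sorts $C$ and $Y$ and of the irrelevant columns of sort $X$. Now a column of sort $C$ or $Y$ has value $1$ exactly when it is active, so all rule constraints hold. A constraint $\rel{in}_s(w,x,y,p)$ holds trivially if $y$ is inactive. If $y$ is active, then $x$ is relevant and none of its values has changed. The other constraints put no condition on the changed values. We have obtained a hard solution of the form that Step~\ref{GuessStep} looks for.
\end{proof}

\subsection{The number of relevant columns}

In a constraint $\rel{in}_s(w,x,y,p)$ of $\Theta_\sigma$ the columns $y$ and $p$ determine the column $x$. Hence the number of relevant columns is at most $L$ times the number of active columns of sort $Y$.

\begin{lem}\label{CountK}
For $\Gamma_k$ there are at most $L^k$ relevant columns.
\end{lem}

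\begin{proof}
An active column of sort $Y$ is determined by $k-1$ columns of sort $P$.
\end{proof}

\begin{lem}\label{CountStar}
For $\Gamma_*$ there are at most $L\cdot(2L)^{\sqrt{2L}+1}$ relevant columns.
\end{lem}

\begin{proof}
View a column of sort $Y$ as a Boolean vector indexed by the rows of $\sigma$, and view each bit of a column of sort $C$ or $P$ in the same way. Form a digraph with an arc from $p^0$ to $p^1$ for every column $p$ of sort $P$. It has at most $L$ arcs and at most $2L$ vertices. If a vector $u$ is a coordinatewise product of a nonempty set of vertices, let $\rk(u)$ be the least size of such a set.

By induction on the rules $\rel r_1$ and $\rel r_2$, for every active column $c$ of sort $C$ the vector $c^1$ is a vertex and $c^0$ is a product of in-neighbours of $c^1$. Then the rules $\rel r_3$ and $\rel r_4$ show that every active column $y$ of sort $Y$ is the last term of a sequence $u_1,\dots,u_d$ with the following properties:
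\begin{itemize}
\item $u_1$ is a vertex;
\item $u_{j+1}=u_jb_j$ for some vertex $b_j$;
\item $u_j$ is a product of in-neighbours of $b_j$.
\end{itemize}

Put $r=\rk(y)$. We have $\rk(u_1)=1$ and $\rk(u_{j+1})\le\rk(u_j)+1$. So for every $q\in\{1,\dots,r-1\}$ we can choose $j$ with $\rk(u_j)=q$ and $\rk(u_{j+1})=q+1$. For this $j$ the vertex $b_j$ has at least $q$ in-neighbours. Moreover, $u_j\not\le b_j$, while $u_i\le b_j$ for all $i>j$. Hence the chosen vertices $b_j$ are pairwise distinct. Counting the arcs that enter them gives $r(r-1)/2\le L$, so $r\le\sqrt{2L}+1$.

Thus every active column of sort $Y$ is a product of at most $\sqrt{2L}+1$ vertices, and there are at most $(2L)^{\sqrt{2L}+1}$ such products.
\end{proof}

\section{Hardness}\label{Hardness}

\subsection{Encoding a circuit}

Let $\Gamma$ be $\Gamma_k$ or $\Gamma_*$. A \emph{frame} consists of variables of sorts $P$, $C$ and $Y$, rule constraints on them that respect the sorts, and a list of \emph{ports} $(y_1,p_1),\dots,(y_\ell,p_\ell)$. Here $\ell\ge1$, each $y_j$ is a variable of sort $Y$, and each $p_j$ is a variable of sort $P$. A \emph{state} of the frame gives every variable an element of its sort so that the constraints hold. We require the following.
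\begin{enumerate}
\item Every variable of sort $P$ occurs in a constraint or a port, and every other variable is active.
\item For every $j$ and every $s\in\{0,1\}$ some state \emph{selects} $(j,s)$. This means that in this state $y_ip_i^{s'}=1$ if and only if $(i,s')=(j,s)$.
\end{enumerate}
The \emph{cost} of the frame is the number of variables of sort $P$. These variables determine a state, so a frame of cost $t$ has at most $8^t$ states. Setting all bits to $0$, or all bits to $1$, always gives a state.

\begin{lem}\label{FrameLem}
For every $m\ge2$, the language $\Gamma_k$ has a frame of cost $km$ with $m^k$ ports, and $\Gamma_*$ has a frame of cost $2m(m-1)+1$ with $2^m$ ports. Both can be built in time polynomial in the number of ports.
\end{lem}

\begin{proof}
For $\Gamma_k$ take variables $p_{i,j}$, where $1\le i\le k$ and $1\le j\le m$, and constraints
$$\rel{meet}_k(y_{j_1\dots j_{k-1}},p_{1,j_1},\dots,p_{k-1,j_{k-1}})$$
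for all $j_1,\dots,j_{k-1}$. The ports are the pairs $(y_{j_1\dots j_{k-1}},p_{k,j_k})$. To select such a port and a bit $s$, put $p_{i,j_i}^0=1$ for $i<k$, put $p_{k,j_k}^s=1$, and let all other bits of the variables of sort $P$ be $0$.

For $\Gamma_*$ let $e,f$ range over $\{0,1\}$, and let $\omega$ range over the nonempty binary words of length at most $m$. The variables of sort $P$ are $p_{i,e;j,f}$ for $1\le i<j\le m$, and one more variable $q$. The other variables are $y_\omega$ and, for $|\omega|<j\le m$, $c_{\omega;j,f}$. The constraints are
\begin{align*}
&\rel r_1(c_{e;j,f},\,p_{1,e;j,f}), &&\rel r_2(c_{\omega e;j,f},\,c_{\omega;j,f},\,p_{|\omega|+1,e;j,f}),\\
&\rel r_3(y_e,\,p_{1,e;2,0}), &&\rel r_4(y_{\omega e},\,y_\omega,\,c_{\omega;|\omega|+1,e}),
\end{align*}
for all indices for which the variables exist. The ports are the pairs $(y_\omega,q)$ with $|\omega|=m$. By induction on $|\omega|$, all variables $c_{\omega;j,f}$ and $y_\omega$ are active. Any bits $a_{i,e}$ and any choice of $q$ give a state by
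$$p_{i,e;j,f}=(a_{i,e},a_{j,f},0),\qquad y_\omega=\prod_{i\le|\omega|}a_{i,\omega_i},\qquad c_{\omega;j,f}=(y_\omega,a_{j,f}).$$
To select the port of a word $\omega$ and a bit $s$, let $a_{i,e}=1$ exactly when $e=\omega_i$, and put $q^s=1$, $q^{1-s}=0$.
\end{proof}

\begin{lem}\label{CircuitLem}
Suppose we are given a frame of cost $t$ with $\ell$ ports and a circuit of binary NAND gates with $\ell$ inputs, of total size $M$. In time $8^tM^{O(1)}$ we can compute a nonempty relation $\rho$ that is definable if and only if the circuit is unsatisfiable.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_\ell$ be the inputs of the circuit and let $o$ be its output. We extend the frame to an instance $\Theta$. Add variables $x_1,\dots,x_\ell$ of sort $X$. For every node $v$ of the circuit add two variables $[v,0]$ and $[v,1]$ of sort $W$, called \emph{labels}. Then add the following constraints.
\begin{enumerate}
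\item $\rel{in}_s([v_j,s],x_j,y_j,p_j)$ for all $j$ and $s$.
\item $\rel{horn}(\tau,[u,a],[u',b],[v,1-ab])$ for every gate $v$ with arguments $u,u'$ and all $a,b\in\{0,1\}$, and also $\rel{nand}(\tau,[o,0])$. In each of these constraints $\tau$ is a new variable of sort $W$, called a \emph{trigger}.
\item $\rel{in}_0(\tau,x_1,y_1,p_1)$ and $\rel{in}_1(\tau,x_1,y_1,p_1)$ for every trigger $\tau$.
\item $\rel{few}$ on every seven distinct variables of sort $W$.
\item $\rel{mode}$ on every pair of variables.
\end{enumerate}
Let $\rho$ be the set of easy solutions of $\Theta$. Such a solution is determined by a state of the frame and by its \emph{support}, the set of variables of sort $W$ that are equal to $1$. A support has at most six elements, so $\rho$ can be listed within the stated time. Every state gives a row with empty support.

The instance $\Theta_\rho$ contains $\Theta$. So its easy solutions are exactly the rows of $\rho$, and all its other solutions are hard. It remains to prove that $\Theta_\rho$ has a hard solution if and only if the circuit is satisfiable.

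Take a hard solution and evaluate the circuit on the inputs $v_j=\bar x_j$. Every $y_j$ is active and has value $1$. By item 3 all triggers have value $1$. By items 1 and 2 and induction, the label $[v,a]$ has value $1$ whenever the node $v$ evaluates to $a$. The $\rel{nand}$ constraint forces $[o,0]$ to have value $0$. Hence the output is $1$.

Conversely, fix a satisfying input. Let $T$ consist of all triggers and all labels $[v,a]$ such that $v$ evaluates to $a$. Define a hard tuple $\eta$, with all spare bits $0$, as follows. The variables of the frame have value $1$, the variable $x_j$ has the value of the input $v_j$, and a variable of sort $W$ has value $1$ exactly when it belongs to $T$. To check that $\eta$ satisfies $\Theta_\rho$ we use two families of rows.
\begin{itemize}
\item[(A)] Every $S_0\subseteq T$ with $|S_0|\le3$ lies in the support $S$ of some row, where $S\subseteq T$. Indeed, let $S$ be the closure of $S_0$ under the $\rel{horn}$ constraints of $\Theta$. Then $S\subseteq T$, so $[o,0]\notin S$. No trigger is ever added, and each trigger of $S_0$ adds at most one label. Hence $|S|\le6$. Combine $S$ with the state in which all bits are $1$.
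\item[(B)] For every variable $w$ of sort $W$ there is a row $\alpha_w$ with support $\{w\}$. This support satisfies item 2, since a constraint there can fail only when both a trigger and a label are equal to $1$. If $w=[v_j,s]$, use a state selecting $(j,s)$. If $w$ is a label of a gate, use the state with all bits $0$. If $w$ is a trigger, use the state with all bits $1$.
\end{itemize}
Now we go through the constraints of $\Theta_\rho$. Every column of $\rho$ lies in one sort, so the positions of a constraint hold variables of the proper sorts.
\begin{itemize}
\item The constraints $\rel{mode}$ and $\rel{few}$ hold on every hard tuple. Rule constraints hold on $\eta$ because their conclusions have value $1$.
\item Consider $\rel{horn}(w_1,\dots,w_4)$ with $w_1,w_2,w_3\in T$. The row from (A) for these three variables satisfies this constraint, so $w_4\in S\subseteq T$. By (A) again, there is no constraint $\rel{nand}(w_1,w_2)$ with $w_1,w_2\in T$.
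\item Consider $\rel{in}_s(w,x_j,y,p)$. It holds on $\alpha_w$, so $x_j^s=1$ in this row. By (B), either $w$ is a trigger or $w=[v_j,s]$. In both cases $\bar x_j=s$ implies $w\in T$.
\item The two constant states and the rows $\alpha_w$ show that no column is constant. So there are no one-element unary constraints.
\item Equal columns have the same sort. The rows $\alpha_w$ distinguish any two columns of sort $W$ and any two columns of sort $X$. On all the other columns $\eta$ takes one and the same element. So the equality constraints hold.
\end{itemize}
Thus $\eta$ is a hard solution of $\Theta_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
The upper bounds, including membership in $\beta_k$, were obtained in Section~\ref{MainPart}. For the lower bounds we add unused inputs to circuits when needed.

Take a problem in $\beta_k$ and an input of length $n$. In polynomial time we can build a circuit with $O(\log^kn)$ inputs that is satisfiable exactly when the answer is positive. Apply Lemma~\ref{CircuitLem} to the frame for $\Gamma_k$ with a sufficiently large $m=O(\log n)$. Since $8^{km}$ is polynomial in $n$, this is a reduction to the complement of $\InvCSP(\Gamma_k)$.

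Next, a 3-CNF with $n$ variables gives a circuit with $n$ inputs and $O(n^3)$ gates. For $\Gamma_k$ take $m=\lceil n^{1/k}\rceil$. Then the table has size $2^{O(n^{1/k})}$ and is built in time $2^{O(n^{1/k})}$. An algorithm with running time $2^{o(\log^kN)}$ would solve 3-SAT in time $2^{o(n)}$. For $\Gamma_*$ take $m=\lceil\log n\rceil$. Then the table is built in time $2^{O(\log^2n)}$, and a quasi-polynomial algorithm would solve 3-SAT in quasi-polynomial time. Both conclusions contradict ETH.
\end{proof}

\subsection{Conservative languages}

Here $\Gamma$ is a finite conservative language on an arbitrary finite set $A$, and $\Gamma$ has no WNU polymorphism. Every polymorphism returns one of its arguments. Choose $a$ and $b$ in different classes of the equivalence relation from Theorem~\ref{ProjectionThm}. Then every polymorphism acts on $\{a,b\}$ as a projection, which is the usual source of hardness for conservative languages \cite{BulatovCons}.

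The standard gadgets \cite{Geiger,BKKR} are not enough here, because their auxiliary variables may have many extensions and make the table exponentially large. We need gadgets with unique extensions, of the kind studied in \cite{LN}. Write $\pi_i$ for the $i$-th projection $A^m\to A$.

\begin{lem}\label{GadgetLem}
For every $m\ge1$ there are a set $U$ with $\{a,b\}^m\subseteq U\subseteq A^m$ and an instance of $\CSP(\Gamma)$ with variable set $U$ whose solutions are exactly the restrictions of $\pi_1,\dots,\pi_m$ to $U$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the set of maps $F=(f_1,\dots,f_m)\colon A^m\to A^m$ in which every $f_i$ is a polymorphism that agrees with $\pi_i$ on $\{a,b\}^m$. This set contains the identity and is closed under composition. Write $\langle u\rangle$ for the set of entries of a tuple $u$. Then $\langle F(u)\rangle\subseteq\langle u\rangle$ for every $F\in\mathcal F$.

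Choose $F\in\mathcal F$ whose image $U$ has the least possible size. After replacing $F$ by a power, we may assume that $F$ is the identity on $U$. Clearly $\{a,b\}^m\subseteq U$. For every $G\in\mathcal F$ the map $FGF$ has image $U$ by minimality, so $FG$ permutes $U$. Hence the sums of $|\langle FG(u)\rangle|$ and of $|\langle u\rangle|$ over $u\in U$ are equal. Since $\langle FG(u)\rangle\subseteq\langle G(u)\rangle\subseteq\langle u\rangle$, we obtain
\begin{equation}\label{SameEntries}
\langle G(u)\rangle=\langle u\rangle\qquad\text{for all }G\in\mathcal F\text{ and }u\in U.
\end{equation}

Let the instance consist of all constraints on $U$ that are satisfied by each of $\pi_1,\dots,\pi_m$, and let $g\colon U\to A$ be a solution. If all projections satisfy $\delta(u_1,\dots,u_r)$, where $\delta\in\Gamma$ and $u_1,\dots,u_r\in A^m$, then they all satisfy $\delta(F(u_1),\dots,F(u_r))$. Therefore $f=g\circ F$ is a polymorphism. It agrees with some $\pi_i$ on $\{a,b\}^m$.

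Assume that $g(u)\ne\pi_i(u)$ for some $u\in U$. Define $G=(g_1,\dots,g_m)$ as follows. If $\pi_j(u)=\pi_i(u)$, then $g_j$ is obtained from $f$ by exchanging the $i$-th and the $j$-th arguments. Otherwise $g_j=\pi_j$. Then $G\in\mathcal F$. In the first case the exchange does not alter $u$, so $g_j(u)=f(u)=g(u)\ne\pi_i(u)$. In the second case $g_j(u)\neq\pi_i(u)$ as well. Thus $\pi_i(u)\notin\langle G(u)\rangle$, which contradicts \eqref{SameEntries}. Hence $g$ is the restriction of $\pi_i$.
\end{proof}

The next lemma is a variant of the construction in \cite{KS}, where the rows also come from small partial assignments. We need the clauses to stay short however large $K$ is. All clauses below are nonempty and have no repeated variables.

\begin{lem}\label{LocalLem}
For every fixed $K$, a 3-CNF $\varphi$ can be transformed in polynomial time into a 3-CNF $\Psi$ and a nonempty list $S$ of satisfying assignments of $\Psi$ with the following properties.
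\begin{enumerate}
\item If $\varphi$ is unsatisfiable, then $S$ contains all satisfying assignments of $\Psi$.
\item If $\varphi$ is satisfiable, then $\Psi$ has a satisfying assignment $\gamma\notin S$ such that, on any $K$ variables, $\gamma$ agrees with some member of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the variables of $\varphi$ be $1,\dots,n$, where we may assume $n>K$. List the partial assignments $\alpha_1,\dots,\alpha_M$ that are defined on at most $K$ variables and falsify no clause. The empty assignment is among them. The formula $\Psi$ has variables $q_{i,0}$, $q_{i,1}$, $s_j$ and $d_{i,j}$, and it expresses the following conditions by clauses of length at most three.
\begin{enumerate}
\item If $s_j=1$, then $q_{i,e}=1$ exactly when $\alpha_j(i)=e$.
\item $d_{i,0}=0$. For $j\ge1$, $d_{i,j}=d_{i,j-1}$ if $\alpha_j(i)$ is defined, and $d_{i,j}=d_{i,j-1}\vee s_j$ otherwise.
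\item Exactly one of $q_{i,0}$, $q_{i,1}$, $d_{i,M}$ is equal to $1$.
\item For every clause of $\varphi$, the variables $q_{i,e}$ describing its falsifying assignment are not all equal to $1$.
\end{enumerate}
By the first condition, at most one $s_j$ equals $1$. For every $j$ there is exactly one satisfying assignment $\gamma_j$ with $s_j=1$. Put $S=\{\gamma_1,\dots,\gamma_M\}$. If all $s_j$ are $0$, then so are all $d_{i,j}$, and the variables $q_{i,e}$ describe a total assignment satisfying $\varphi$. This proves the first property.

Let $\alpha$ satisfy $\varphi$, and let $\gamma$ be the corresponding assignment with all $s_j=0$. Charge the variables $q_{i,e}$ and $d_{i,j}$ to $i$, and charge $s_j$ to some $i$ on which $\alpha_j$ is undefined. Any $K$ variables of $\Psi$ are charged to a set $I$ of size at most $K$, and the restriction of $\alpha$ to $I$ is some $\alpha_l$. For $i\in I$ the assignment $\gamma_l$ agrees with $\gamma$ on $q_{i,0}$ and $q_{i,1}$, and it has $d_{i,j}=0$ for all $j$. If $s_j$ is charged to an element of $I$, then $j\ne l$, so $s_j=0$ in $\gamma_l$. Hence $\gamma_l$ agrees with $\gamma$ on the chosen variables.
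\end{proof}

\begin{proof}[Proof of Theorem~\ref{ConservativeThm}]
If $\Gamma$ has a WNU polymorphism, then it is idempotent, and we apply the procedure of Section~\ref{Prefix} to $\Theta_\rho$.

Otherwise we reduce 3-SAT to the complement of $\InvCSP(\Gamma)$. Let $r$ bound the arities in $\Gamma$. Apply Lemma~\ref{LocalLem} to a formula $\varphi$ with $K=3r$, and identify $0,1$ with $a,b$. A clause of $\Psi$ with $h\le3$ variables has $m=2^h-1$ satisfying tuples. The columns of their table are $h$ distinct elements of $\{a,b\}^m$. Replace the clause by a fresh copy of the instance from Lemma~\ref{GadgetLem}, and identify these $h$ elements of $U$ with the variables of the clause.

We obtain an instance $\Theta$ of $\CSP(\Gamma)$. Its solutions correspond bijectively to the satisfying assignments of $\Psi$, and every variable of $\Theta$ is a function of at most three variables of $\Psi$. Let $\rho$ consist of the solutions that correspond to $S$. It can be computed in polynomial time.

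If $\varphi$ is unsatisfiable, then $\rho=\Sol(\Theta)$ is definable. If $\varphi$ is satisfiable, then the solution corresponding to $\gamma$ is not a row of $\rho$, but on any $r$ variables it agrees with some row. So it satisfies $\Theta_\rho$, and $\rho$ is not definable.
\end{proof}

\end{document}
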